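\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\CM{\mathcal{M}}
\def\CN{\mathcal{N}}
\def\CO{\mathcal{O}}
\def\UU{\mathbb{U}}
\def\tp{\operatorname{tp}}
\def\st{\operatorname{st}}
\def\Fr{\operatorname{Fr}}
\def\Aut{\operatorname{Aut}}
\def\Stab{\operatorname{Stab}}
\def\Smu{\operatorname{Stab}^\mu}
\newcommand{\sub}{\subseteq}
\newcommand{\al}{\alpha}

\begin{document}

\title[A short proof of the theorem on $\mu$-stabilizers]{A short proof of the Peterzil--Starchenko theorem on {\large $\mu$}-stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a definable $\mu$-reduced type $p$ on a group definable in an o-minimal
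expansion of a real closed field. Peterzil and Starchenko proved that $\Smu(p)$ is a
definable torsion-free group of dimension $\dim p$, and they identified its tangent
space. We give a short proof of their theorem. The dimension and the tangent space
come from a single minimization argument. Torsion is excluded because the orbits of
an automorphism of an ordered structure are monotone. This second argument needs no
structure theory of definable groups, and it applies to every type in every o-minimal
structure.
\end{abstract}

\maketitle

\section{Introduction}

Peterzil and Steinhorn \cite{PS} showed that an unbounded definable curve in an
o-minimal group $G$ determines a torsion-free definable subgroup of dimension one.
Peterzil and Starchenko \cite{mu} viewed this subgroup as the stabilizer of an
infinitesimal tube around the type of the curve at infinity. They then studied the
same stabilizer, $\Smu(p)$, for definable types $p$ of any dimension. Our goal is to
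give a simpler proof of their main result, which we state by combining Theorems 1.1
and 3.10 of \cite{mu}. The terminology is recalled in Sections~\ref{sec:mu}
and~\ref{sec:st}.

\begin{thm}[Peterzil--Starchenko]\label{main}
Suppose that $\CM$ is an o-minimal expansion of a real closed field, $G$ is a group
definable in $\CM$, and $p\in S_G(M)$ is definable and $\mu$-reduced. Put
$H=\Smu(p)$.
\begin{enumerate}[leftmargin=*]
\item $H$ is a definable torsion-free subgroup of $G$ which contains $\Stab(p)$.
\item $\dim H=\dim p$, and this number is positive exactly when $p$ is unbounded.
\item Some $M$-definable set $S\in p$ of dimension $\dim p$ satisfies
\[ H=\st(S\al^{-1})\quad\text{and}\quad T(H)_e=\st\bigl(T(S\al^{-1})_e\bigr) \]
for every $\al\models p$, the right-hand sides being computed in
$\CM\langle\al\rangle$.
\end{enumerate}
\end{thm}

Our argument for the absence of torsion uses neither the field nor the definability
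of $p$, so it gives more:

\begin{thm}\label{torsion}
If $G$ is a group definable in an arbitrary o-minimal structure $\CM$, then $\Smu(p)$
is torsion-free for every $p\in S_G(M)$.
\end{thm}

\noindent{\bf Comparison with earlier work.}
In \cite{mu} torsion is excluded by conjugating $H$ into a torsion-free subgroup with
definably compact quotient. The existence of such a subgroup
(\cite[Fact 3.25]{mu}) rests on Conversano's Iwasawa-type decomposition of semisimple
groups and on a result of Conversano and Pillay on solvable groups. We replace all of
this by an induction on the coordinates of a realization of $p$, which uses only
saturation and the definition of o-minimality. We are not aware of an earlier
appearance of this argument.

The equality $\dim H=\dim p$ is obtained in \cite{mu} by continuing an implicit
function from infinitesimal balls to a ball of standard radius. The tangent space is
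then computed separately, using a theorem of Ma\v{r}\'{\i}kov\'a. We replace both
steps by Claim~\ref{tangent}, which only needs the vanishing of a derivative at a
minimum. The device used there, adding $\|x\|^2$ so that a minimum becomes strict and
survives perturbation, is familiar from the theory of viscosity solutions (see
\cite{CIL}).

We keep from \cite{mu} the plan of writing $H$ as $\st(S\al^{-1})$, and the
observation that standard parts of tangent spaces depend only on types. The
statements in Section~\ref{sec:S} and Corollary~\ref{nonreduced} are also essentially
from there, and we prove them in full. To find $S$ we count types by the connected
components of the members of one definable family. Ye \cite[Section 3]{Ye} argues in
this way for valued fields, adapting work of Kamensky, Starchenko and Ye \cite{KSY}.
In our setting this makes Appendix B of \cite{mu} unnecessary.

Apart from basic o-minimality and the manifold structure of definable groups, the
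proof of Theorem~\ref{main} quotes one result: standard parts do not raise dimension
(Fact~\ref{vdd}). As in \cite{mu}, it supplies the easy inequality
$\dim H\leq\dim p$.

\medskip
\noindent{\bf Outline of the paper.}
Section~\ref{sec:mu} contains the definitions. In Section~\ref{sec:omin} we construct
$S$ and compute the dimension and the tangent space of $H$. In
Section~\ref{sec:torsion} we prove Theorem~\ref{torsion}. That proof can be read
directly after Section~\ref{sec:mu}.

\medskip
\noindent{\bf General conventions.}
Throughout, $\CM$ is o-minimal and $\UU\succ\CM$ is $|M|^+$-saturated and strongly
$|M|^+$-homogeneous. We identify an $M$-definable set $X$ with a formula defining it,
and write $X(M)$, $X(N)$ or $X(\UU)$ when the model matters. The set of complete
types over $M$ containing $X$ is $S_X(M)$, and $\dim p=\min\{\dim X\colon X\in p\}$.
The frontier $\Fr(X)$ is the closure of $X$ minus $X$, and $T(X)_x$ is the tangent
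space at $x$.

We use the following facts from \cite{book} freely. For nonempty definable $X$ we
have $\dim\Fr(X)<\dim X$. The number of definably connected components is bounded in
a definable family. When $\CM$ expands a field we have definable choice and $C^1$
cell decomposition, and a continuous definable function on a nonempty closed and
bounded set attains its minimum.

\section{On $\mu$-types and their stabilizers}\label{sec:mu}

Let $G\sub M^n$ be a definable group with identity $e$. By \cite{P}, $G$ is a
definable manifold and a Hausdorff topological group. We let $\mu$ be the
intersection of the sets $V(\UU)$, where $V$ ranges over the $M$-definable
neighborhoods of $e$. By continuity of the group operations, $\mu$ is a subgroup of
$G(\UU)$ normalized by $G(M)$. It is invariant under $\Aut(\UU/M)$, and
$\mu\cap G(M)=\{e\}$.

For $p\in S_G(M)$ we write $\mu p$ for the set $\mu\cdot p(\UU)$. These sets are the
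orbits of $\mu\rtimes\Aut(\UU/M)$ on $G(\UU)$, so any two of them are equal or
disjoint. They are permuted by $G(M)$, since $g(\mu p)=\mu(gp)$. We write
$p\sim_\mu q$ if $\mu p=\mu q$, and define
\[ \Smu(p)=\{g\in G(M)\colon g(\mu p)=\mu p\}. \]
This is a subgroup of $G(M)$ which contains $\Stab(p)=\{g\in G(M)\colon gp=p\}$.
Because orbits that meet are equal, for $\al\models p$ and $g\in G(M)$ we have
\begin{align}
p\sim_\mu q&\iff \mu\al\text{ contains a realization of }q,\label{eq:sim}\\
g\in\Smu(p)&\iff \mu g\al\text{ contains a realization of }p.\label{eq:stab}
\end{align}

The type $p$ is \emph{$\mu$-reduced} if $\dim p\leq\dim q$ whenever $q\sim_\mu p$. It
is \emph{bounded} if it contains a definably compact subset of $G$.

\section{The case of a definable type}\label{sec:omin}

\emph{In this section $\CM$ expands a real closed field, $p\in S_G(M)$ is a definable
type, $\al\models p$, and $H=\Smu(p)$.}

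\subsection{The embedding of $G$ and the standard part map}\label{sec:st}

We may assume that $G$ is a closed subset of $M^n$ and carries the induced topology.
Indeed, $G$ is a regular definable space, so it is definably homeomorphic to a subset
of some $M^n$ (\cite[Chapter 10, Theorem 1.8]{book}). Every point of this subset has
a relative neighborhood which is closed in $M^n$, namely the image of a closed box in
a chart. Hence its frontier $F$ is closed, and if $F\neq\emptyset$ we pass to the
graph of $x\mapsto1/\operatorname{dist}(x,F)$. A definable subset of $G$ is now
definably compact if and only if it is closed and bounded (\cite[Theorem 2.1]{PS}).

Let $\CN=\CM\langle\al\rangle$ be the definable closure of $M$ and $\al$. By
definable choice, $\CM\preceq\CN\preceq\UU$. Every tuple from $N$ has a definable
type over $M$, that is, $\CN$ is a \emph{tame} extension of $\CM$. We call $c\in N$
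\emph{bounded} if $|c|<r$ for some $r\in M^{>0}$, and \emph{infinitesimal} if this
holds for all such $r$. For bounded $c$ the definable set $\{a\in M\colon a<c\}$ has
a supremum $\st(c)\in M$, and $c-\st(c)$ is infinitesimal. We apply $\st$ to bounded
tuples coordinatewise. For $Y\sub N^k$, we let $\st(Y)$ be the set of standard parts
of the bounded tuples in $Y$.

\begin{fact}[{\cite[Corollary 1.3 and Proposition 1.10]{tame}}]\label{vdd}
If $\CN$ is a tame extension of $\CM$ and $Y\sub N^k$ is definable in $\CN$, then
$\st(Y)$ is definable in $\CM$ and $\dim\st(Y)\leq\dim Y$.
\end{fact}

If an $M$-definable map $f$ is defined at $y$ and at $\st(y)$, and is continuous at
$\st(y)$, then $\st(f(y))=f(\st(y))$. Let
\[ B_r=\{x\in G(N)\colon\|x-e\|\leq r\},\qquad \CO=\bigcup_{r\in M^{>0}}B_r. \]
Since $G$ is closed, $\st$ maps $\CO$ to $G(M)$. By continuity of translations, its
fiber over $g$ is $\mu g\cap G(N)$.

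For a nonempty closed $M$-definable set $X\sub G$, consider the $M$-definable
function on $G$ given by
\[ \delta_X(a)=\min\{\|y-e\|\colon y\in Xa^{-1}\}. \]
For $a\in G(N)$ the minimum is attained in $\CN$ and has the same value in $\UU$.
Hence
\begin{equation}\label{eq:dist}
\mu a\cap X(\UU)\neq\emptyset\iff\delta_X(a)\text{ is infinitesimal}
\iff\mu a\cap X(N)\neq\emptyset .
\end{equation}

\subsection{The set $S$ and the definability of $\Smu(p)$}\label{sec:S}

\emph{Until the end of Section~\ref{sec:omin} we assume that $p$ is $\mu$-reduced. We
put $d=\dim p$ and interpret definable sets in $\CN$.}

\begin{claim}\label{small}
No $M$-definable set $Z\sub G$ of dimension less than $d$ meets $\CO\al$.
\end{claim}

\begin{proof}
Suppose that $\beta\in Z\cap\CO\al$. Then $\beta\in\mu g\al=g\mu\al$ for some
$g\in G(M)$. By \eqref{eq:sim} we have $\tp(g^{-1}\beta/M)\sim_\mu p$. This type
contains $g^{-1}Z$, so $\dim Z\geq d$.
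\end{proof}

\begin{claim}\label{S}
There is a closed set $S\in p$ of dimension $d$, with $S\sub G$, such that all points
of $S\cap\CO\al$ realize $p$.
\end{claim}

\begin{proof}
Take $X\in p$ of dimension $d$, with $X\sub G$. Let $\ell$ bound the number of
definably connected components in the $\CN$-definable family $X_r=X\cap B_r\al$.

Let $r\in M^{>0}$ and let $Z\sub X$ be $M$-definable. The boundary of $Z$ in $X$ lies
in $\Fr(Z)\cup\Fr(X\setminus Z)$, so it misses $X_r$ by Claim~\ref{small}. Thus each
component of $X_r$ is either contained in $Z$ or disjoint from it. As $Z$ was
arbitrary, all points of one component have the same type over $M$.

So at most $\ell$ types over $M$ are realized in $X_r$. The same then holds for the
increasing union $\bigcup_{r\in M^{>0}}X_r=X\cap\CO\al$. Choose $X'\sub X$ which
belongs to $p$ and to no other of these types, and let $S$ be its closure. By
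Claim~\ref{small}, $\Fr(X')$ misses $\CO\al$, so $S$ is as required.
\end{proof}

We fix such an $S$ and put $Y=S\al^{-1}$. This is a closed $\CN$-definable subset of
$G(N)$ of dimension $d$, and $e\in Y$.

\begin{claim}\label{HstY}
The group $H$ equals $\st(Y)$. In particular, $H$ is definable and $\dim H\leq d$.
\end{claim}

\begin{proof}
For $g\in G(M)$, the condition $g\in\st(Y)$ says that $\mu g\al$ meets $S(N)$. If
$g\in H$ then $\mu g\al$ meets $S(\UU)$ by \eqref{eq:stab}, so it meets $S(N)$ by
\eqref{eq:dist}. Conversely, a point of $\mu g\al\cap S(N)$ lies in $\CO\al$ and so
realizes $p$, whence $g\in H$ by \eqref{eq:stab}. The last sentence follows from
Fact~\ref{vdd}.
\end{proof}

\subsection{The tangent space and the dimension of $\Smu(p)$}

The manifold structure of $G$ can be taken to be $C^1$, with $C^1$ group operations
(\cite{P}, see also \cite{PPS}). We use an $M$-definable $C^1$ chart to identify a
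neighborhood of $e$ with an open subset of $M^k$, so that $e=0$. In this subsection
norms and tangent spaces refer to that chart. The chart and its inverse are
continuous, so they respect standard parts. We write $r_y$ for right multiplication
by $y$.

By $C^1$ cell decomposition, $S$ has a relatively open $M$-definable subset $S^\circ$
which is a $d$-dimensional $C^1$-submanifold of $G$, with
$\dim(S\setminus S^\circ)<d$. In particular $S^\circ\in p$. In the same way $H$ is a
$C^1$-submanifold near one of its points, and hence, by translation, near $e$.

Definable choice gives $M$-definable maps $v_1,\dots,v_d\colon S^\circ\to M^k$ such
that the vectors $v_j(x)$ form an orthonormal basis of $T(Sx^{-1})_e$. Put
$u_j=\st(v_j(\al))$. These vectors are orthonormal. A linear combination of the
$v_j(\al)$ is bounded exactly when its coefficients are, so
\begin{equation}\label{eq:span}
\st(T(Y)_e)=Mu_1+\dots+Mu_d .
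\end{equation}
The formulas $\|v_j(x)-u_j\|<r$, for $r\in M^{>0}$, all belong to $p$. Therefore
\begin{equation}\label{eq:same}
\st(v_j(\beta))=u_j\quad\text{for every $\beta\in G(N)$ realizing $p$.}
\end{equation}

\begin{claim}\label{tangent}
The vectors $u_1,\dots,u_d$ lie in $T(H)_e$.
\end{claim}

\begin{proof}
Let $f$ be an $M$-definable $C^1$ function on an open neighborhood of $e$ in the
chart, vanishing at the points of $H$. Since $H$ is a submanifold, $T(H)_e$ is the
intersection of the kernels of $df_e$ over all such $f$. So it is enough to show that
$df_e(u_j)=0$.

Choose an $M$-definable closed ball $D$ of positive radius, centered at $e=0$ and
contained in the domain of $f$. Put
\[ F(x)=f(x)+\|x\|^2, \]
and let $y$ be a point at which $F$ attains its minimum on the nonempty closed and
bounded set $Y\cap D$. Then $F(y)\leq F(e)=0$. By Claim~\ref{HstY} the point
$h=\st(y)$ lies in $H\cap D$, so
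\[ \|h\|^2=F(h)=\st(F(y))\leq0 . \]
Thus $\st(y)=e$, and in particular $y$ is an interior point of $D$.

The point $\beta=y\al$ lies in $S\cap\CO\al$, so it realizes $p$ and belongs to
$S^\circ$. The map $r_y$ sends $S\beta^{-1}$ onto $Y$ and $e$ to $y$. Hence the
restriction of $F\circ r_y$ to $S\beta^{-1}$ has a local minimum at $e$, which gives
\[ dF_y\bigl(d(r_y)_e\,v_j(\beta)\bigr)=0 . \]
The left-hand side is the value at $(y,v_j(\beta))$ of a continuous $M$-definable
function. By \eqref{eq:same} this point has standard part $(e,u_j)$. Since $r_e$ is
the identity and $dF_e=df_e$, taking standard parts yields $df_e(u_j)=0$.
\end{proof}

The $u_j$ are linearly independent and $\dim H\leq d$. It follows that $\dim H=d$ and
that the $u_j$ form a basis of $T(H)_e$. By \eqref{eq:span},
$T(H)_e=\st(T(Y)_e)$. Together with Claim~\ref{HstY} this proves clause (3) of
Theorem~\ref{main} for our $\al$. The same $S$ works for every other realization of
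$p$, since all of them are conjugate to $\al$ over $M$.

If $d=0$ then $p$ is realized in $M$, so it is bounded. If $p$ is bounded then
$\al\in\CO$, so $p\sim_\mu\tp(\st(\al)/M)$, and $d=0$ because $p$ is $\mu$-reduced.
This proves clause (2).

\section{The absence of torsion in $\Smu(p)$}\label{sec:torsion}

\subsection{The proof of Theorem~\ref{torsion}}

We return to the setting of Section~\ref{sec:mu} and interpret definable sets in
$\UU$. Let $p\in S_G(M)$ be any type, with a realization $\al=(\al_1,\dots,\al_n)$.
For $0\leq i\leq n$ put
\[ E_i=\{x\in G(\UU)\colon x_1=\al_1,\dots,x_i=\al_i\}. \]

\begin{claim}\label{coords}
Suppose that $g\in\Smu(p)$ and $g^m=e$, where $m\geq1$. Then for every $i\leq n$ the
set $E_i\cap\mu g\al$ contains a realization of $p$.
\end{claim}

\begin{proof}
We use induction on $i$. The case $i=0$ is \eqref{eq:stab}. Let $i\geq1$, and use the
induction hypothesis to choose $\sigma\in\Aut(\UU/M)$ with
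$\sigma(\al)\in E_{i-1}\cap\mu g\al$. Then $\sigma$ fixes $\al_1,\dots,\al_{i-1}$.
Moreover $\sigma(g)=g$ and $\sigma(\mu\al)=\mu g\al=g\mu\al$, so
\begin{equation}\label{eq:orbit}
\sigma^j(\al)\in g^j\mu\al=\mu g^j\al\quad\text{for all }j\in\mathbb Z .
\end{equation}
Because $\sigma$ preserves the order, the sequence $t_j=\sigma^j(\al_i)$, $j\geq0$,
is monotone (possibly constant).

By saturation it suffices to show that $X\cap E_i\cap Wg\al\neq\emptyset$ for every
$X\in p$ and every $M$-definable neighborhood $W$ of $e$. Choose an $M$-definable
neighborhood $V$ of $e$ with $VV\sub W$, and consider the definable set
\[ J=\{x_i\colon x\in X\cap E_{i-1}\cap Vg\al\}\sub\UU . \]
For $j\equiv1\pmod m$ the point $x=\sigma^j(\al)$ witnesses that $t_j\in J$, by
\eqref{eq:orbit}. By o-minimality $J$ is a finite union of convex sets, and one of
them contains $t_j$ for infinitely many $j$. By monotonicity it contains $t_j$ for
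all large $j$.

We can therefore pick $j\equiv0\pmod m$ and $x\in X\cap E_{i-1}\cap Vg\al$ with
$x_i=t_j$. Then $\sigma^{-j}(x)\in X\cap E_i$. Since $g^{-j}=e$, \eqref{eq:orbit}
also gives
\[ \sigma^{-j}(x)\in Vg\,\sigma^{-j}(\al)\sub Vg\mu\al=V\mu g\al\sub Wg\al .\qedhere \]
\end{proof}

Now $E_n=\{\al\}$, so for $g$ as in the claim we obtain $\al\in\mu g\al$. Hence
$g\in\mu\cap G(M)=\{e\}$. This proves Theorem~\ref{torsion}, and with it the one
remaining assertion of Theorem~\ref{main}. \qed

\subsection{Types which are not $\mu$-reduced}

We finish by deducing the corresponding result of \cite{mu} for all definable types.

\begin{cor}\label{nonreduced}
Suppose that $\CM$ expands a real closed field and $p\in S_G(M)$ is definable. Then
$p\sim_\mu p'$ for some definable $\mu$-reduced type $p'$. Hence $\Smu(p)$ is a
definable torsion-free group of dimension $\dim p'\leq\dim p$. It is nontrivial if
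and only if $p$ is unbounded.
\end{cor}

\begin{proof}
We use the notation of Section~\ref{sec:st}. Take $q\sim_\mu p$ of least dimension,
and a closed set $X\in q$ with $X\sub G$ and $\dim X=\dim q$. By \eqref{eq:sim} and
\eqref{eq:dist} there is $\beta\in\mu\al\cap X(N)$. The type $p'=\tp(\beta/M)$ is
definable, $\mu$-reduced and equivalent to $p$. It is bounded exactly when $p$ is,
since $\beta\in\CO$ if and only if $\al\in\CO$. Now apply Theorem~\ref{main} to $p'$.
\end{proof}

\begin{rem}
A torsion-free group definable in an o-minimal expansion of a real closed field is
solvable (\cite[Section 2]{tf}). So the solvability of $\Smu(p)$, recorded in
\cite[Theorem 3.26(1)]{mu}, follows as well.
\end{rem}

\begin{thebibliography}{99}

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to
viscosity solutions of second order partial differential equations}, Bull. Amer.
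Math. Soc. (N.S.) \textbf{27} (1992), 1--67.

\bibitem{tame} L. van den Dries, \emph{$T$-convexity and tame extensions II},
J. Symbolic Logic \textbf{62} (1997), 14--34.

\bibitem{book} L. van den Dries, \emph{Tame topology and o-minimal structures},
London Math. Soc. Lecture Note Ser. 248, Cambridge University Press, 1998.

\bibitem{KSY} M. Kamensky, S. Starchenko and J. Ye, \emph{Peterzil--Steinhorn
subgroups and $\mu$-stabilizers in ACF}, J. Inst. Math. Jussieu \textbf{22} (2023),
1003--1022.

\bibitem{PPS} Y. Peterzil, A. Pillay and S. Starchenko, \emph{Definably simple groups
in o-minimal structures}, Trans. Amer. Math. Soc. \textbf{352} (2000), 4397--4419.

\bibitem{tf} Y. Peterzil and S. Starchenko, \emph{On torsion-free groups in o-minimal
structures}, Illinois J. Math. \textbf{49} (2005), 1299--1321.

\bibitem{mu} Y. Peterzil and S. Starchenko, \emph{Topological groups, $\mu$-types and
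their stabilizers}, J. Eur. Math. Soc. \textbf{19} (2017), 2965--2995. Numbering as
in arXiv:1409.5355.

\bibitem{PS} Y. Peterzil and C. Steinhorn, \emph{Definable compactness and definable
subgroups of o-minimal groups}, J. London Math. Soc. (2) \textbf{59} (1999),
769--786.

\bibitem{P} A. Pillay, \emph{On groups and fields definable in o-minimal structures},
J. Pure Appl. Algebra \textbf{53} (1988), 239--255.

\bibitem{Ye} J. Ye, \emph{A note on $\mu$-stabilizers in ACVF}, arXiv:1910.02888.

\end{thebibliography}

\end{document}
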